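# Strong chemotaxis stops Fisher–KPP invasion with degenerate diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional parabolic–elliptic Keller–Segel system with diffusion $(u^m)_{xx}$ and logistic growth. For every $m>1$, sufficiently strong chemotaxis stops the invasion completely. Every compactly supported population stays in a bounded interval forever and converges to a single stationary aggregate. The threshold does not depend on the initial data, and above it every semi-finite traveling wave retreats. For $m=1$, in contrast, we prove that the spreading speed equals the Fisher–KPP speed for every strength of attraction.

## 1. Introduction

Let $a,b,\chi>0$ and $m\ge1$. We consider
$$u_t=(u^m)_{xx}-\chi(uv_x)_x+f(u),\qquad -v_{xx}+v=u,\qquad f(u)=u(a-bu),\qquad x\in\mathbb R. \tag{1}$$
The basic question is how chemotaxis changes the invasion of empty space.

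**Previous results.** For $\chi=0$ and $m>1$, every nonzero compactly supported population invades the line at a speed $c_*>0$. This is the speed of the unique semi-finite traveling wave, that is, the wave vanishing on a half-line [1, 2].

For $m>1$ and small $\chi$, Ji, Wang, Xu and Yin [10] constructed a semi-finite wave with speed in $[\frac23c_*,c_*)$, also for a parabolic signal equation. To my knowledge this is the best result on the invasion speed for $m>1$. It covers neither strong chemotaxis nor the Cauchy problem. Global bounded solutions exist for all $\chi$ (Hassan [7]).

Convergence to compactly supported equilibria is known for related equations without growth [4, 11, 13]. Those proofs use conservation of mass together with a free energy or a comparison principle. These tools are not available for (1).

For $m=1$, solutions spread at speed at least $2\sqrt a$ [6, 16]. Salako, Shen and Xue [16] proved equality under a smallness condition that requires $\chi\le b$. Henderson and Rezek [9] observed the same speed numerically for large $\chi$, and Shen [17] conjectures that strong attraction does not speed up fronts.

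**New results.** A *solution* is a continuous weak solution $u\ge0$ on $\mathbb R\times[0,\infty)$, bounded on bounded time intervals, with $(u^m)_x\in L^2_{\rm loc}$ and $v=\frac12e^{-|x|}*u$.

A solution is *front-like* if $u(\cdot,0)\not\equiv0$ and, for each $T$, there is $\ell$ such that for $t\le T$ we have $u=0$ on $[\ell,\infty)$ and $u\le 2a/b$ on $(-\infty,-\ell]$. Its front is
$$r(t)=\sup\operatorname{supp}u(\cdot,t).$$

**Theorem A.** *Let $m>1$. There is $\chi_0=\chi_0(m,a,b)$ such that, for every $\chi\ge\chi_0$, equation (1) has an even stationary solution $U^\chi\not\equiv0$, supported on an interval of length $O(\chi^{-1/2})$, with the following properties.*

1. *If $u(\cdot,0)\not\equiv0$ has compact support, then the supports of $u(\cdot,t)$, $t\ge0$, lie in one bounded interval. Moreover, $u(\cdot,t)\to U^\chi(\cdot-x_\infty)$ uniformly for some $x_\infty$.*
2. *Every front-like solution satisfies $\sup_t r(t)<\infty$. Either $r(t)\to-\infty$, or $u$ converges locally uniformly to a translate of $U^\chi$.*
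3. *Every traveling wave $\phi(x-ct)$ with $\phi(-\infty)=a/b$ that vanishes on a right half-line has $c<0$.*

In particular, $U^\chi$ is the only nonzero compactly supported stationary solution up to translation, and the advancing waves of [10] do not exist for large $\chi$. For $m=2$, the construction gives $U^\chi(x/\sqrt\chi)\to\frac{4a}{\pi b}\cos(x/\sqrt2)\mathbf 1_{|x|\le\pi/\sqrt2}$ as $\chi\to\infty$.

The condition $m>1$ cannot be dropped.

**Theorem B.** *Let $m=1$, let $\chi>0$ be arbitrary, and let $u(\cdot,0)\not\equiv0$ have compact support. Then*
$$\lim_{\ell\to\infty}\ \sup_{t\ge1,\ |x|\ge2\sqrt a\,t+\ell}u=0,\qquad \liminf_{t\to\infty}\inf_{|x|\le ct}u>0\quad(0\le c<2\sqrt a).$$

The new part of Theorem B is the upper bound. The threshold in Theorem A is not explicit. We do not treat the parabolic signal equation, or the uniqueness conjecture of [10] for small $\chi$.

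**Plan.** Section 3 obtains bounds near the front that are uniform in $\chi$, without any uniform control of the bulk behind it. Section 4 shows that the front either retreats or is close to a single aggregate. Section 5 shows that such an aggregate cannot keep moving forward: the population behind it pulls it back more than it can advance by asymmetric growth. Section 6 combines these facts, and Section 7 proves Theorem B.

## 2. Preliminaries

Until Section 7, $m>1$. Constants $c,C>0$ depend only on $m,a,b$ unless stated otherwise.

We use the following standard facts about nonnegative bounded weak solutions of the scalar equation $u_t=(u^m)_{xx}-(uW)_x+Gu$.

**(S1)** If $u,W,G$ are bounded on $[-1,1]\times[-1,0]$, then $u$ is Hölder continuous on $[-\frac12,\frac12]\times[-\frac12,0]$. The exponent and norm depend only on $m$ and these bounds [15].

**(S2)** Suppose $W,W_x,G$ are bounded and continuous. Then solutions are unique, and are locally uniform limits of positive classical solutions with smoothed coefficients. Propagation is finite, and finite endpoints of the support move continuously. See [3, 12, 18].

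The approximation in (S2) gives Kato's inequality. Let $V\ge0$ be continuous with $V_t,V_x,(V^m)_{xx}\in L^1_{\rm loc}$. If $w=u-V$ satisfies $w_t=(u^m-V^m)_{xx}-(wW)_x+S$, then
$$|w|_t\le|u^m-V^m|_{xx}-(|w|W)_x+|S|.$$
Differential inequalities are understood in distributions where necessary.

### Scaling

Put $\varepsilon=\chi^{-1/2}$, which is always assumed small, and replace $u(x,t)$ by $u(\varepsilon x,\varepsilon^2t)$. Define
$$L=\int_{-\infty}^xe^{-\varepsilon(x-y)}u\,dy,\quad R=\int_x^\infty e^{-\varepsilon(y-x)}u\,dy,\quad W=\frac{R-L}2,\quad P=u^m-\frac{LR}2 .$$
Since $(LR)_x=2uW$, equation (1) becomes
$$u_t=(u^m)_{xx}-(uW)_x+\varepsilon^2f(u)=P_{xx}+\varepsilon^2f(u). \tag{2}$$
Write $\Phi[g](x)=\int_x^\infty(y-x)g(y)\,dy$, $\Phi=\Phi[u]$, and $s=-\Phi_x=\int_x^\infty u$. For a front-like solution, integrating (2) twice gives the classical equation
$$\Phi_t=(\Phi_{xx})^m-\tfrac12LR+\varepsilon^2\Phi[f(u)]. \tag{3}$$

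At $\varepsilon=0$, (2) is an aggregation equation of the type studied by Nagai and Mimura [13]. Let $Q_M$ be its even stationary profile of mass $M$, given on its support $[-\ell_M,\ell_M]$ by $Q_M^m=\frac12s(M-s)$. Here $\ell_M<\infty$ because $m>1$. Put $\Psi_M=\Phi[Q_M]$. Then $\Psi_M(x)\ge M(-x)_+$, with equality for $|x|\ge\ell_M$.

**Lemma 1.** *Suppose that on $[-\ell,\ell]$ the coefficients $A\ge0$ and $B$ are bounded, $A\ge c_0>0$ for $|x|\le d$, and $B\operatorname{sgn}x\le-c_0$ for $|x|\ge d>0$. Then there are a smooth $\beta(x)\ge1$ and $\gamma>0$, depending only on these bounds and on $d,\ell$, such that $A\beta''-B\beta'\le-\gamma\beta$.*

*Proof.* Take $\beta=1+\cosh\nu\ell-\cosh\nu x$ with $\nu$ large. ∎

### The stationary aggregate

**Lemma 2.** *Equation (2) has an even, compactly supported stationary solution $U$ with $\|U'\|_{L^1}\le C$. As $\varepsilon\to0$, $U\to Q_{M_*}$ uniformly and the supports converge, where $M_*$ is determined by $\int f(Q_{M_*})=0$.*

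*Proof.* Let $q\in C[0,1]$ satisfy $q(\tau)=q(1-\tau)$ and $|q-1|\le\frac12$. Define
$$\mathsf u(\tau)=\big(\tfrac12M^2\tau(1-\tau)q(\tau)\big)^{1/m},\qquad x(\tau)=M\int_\tau^{1/2}\frac{d\tau'}{\mathsf u(\tau')},$$
where $M$ is fixed by $\int_0^1\mathsf u=a/b$. Set $U(x(\tau))=\mathsf u(\tau)$, and $U=0$ elsewhere. Then $U$ is even, $s(x(\tau))=M\tau$, and $\int f(U)=0$. Hence $\Phi[f(U)]$ is even and vanishes off the support of $U$. Put
$$(\mathcal Tq)(\tau)=\frac{(LR-2\varepsilon^2\Phi[f(U)])(x(\tau))}{M^2\tau(1-\tau)} .$$

The functions $x(\tau)$ are uniformly Hölder continuous. We have
$$\frac{R(x(\tau))}{M\tau}=\int_0^1e^{-\varepsilon(x(\varsigma\tau)-x(\tau))}d\varsigma,$$
and the mirror formula holds for $L$. Also, $\Phi[f(U)]$ is uniformly Lipschitz, and its value at $x(\tau)$ is $O\big(\tau(x(0)-x(\tau))\big)$. Thus $\mathcal T$ is continuous, has equicontinuous range, and satisfies $\mathcal Tq=1+O(\varepsilon)$.

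Schauder's theorem gives a fixed point. For it, $P+\varepsilon^2\Phi[f(U)]=0$, so $U$ is stationary. The convergence follows from $q=1+O(\varepsilon)$.

Finally, $(U^m)'=UW+\varepsilon^2\int_x^\infty f(U)$, and the last integral is $O(\tau(1-\tau))=O(U^m)$. So $|U'|\le CU^{2-m}$ inside the support, and $\int|U'|\le C\int_0^1\mathsf u^{1-m}d\tau\le C$. ∎

Let $M_\varepsilon=\int U$ and $U_k(x)=k^2U(k^{2-m}x)$, which has mass $k^mM_\varepsilon$. Let $\tilde L,\tilde R,\tilde W$ be the fields of $U_k$, computed with $\varepsilon k^{2-m}$ in place of $\varepsilon$. Scaling gives
$$U_k^m-\tfrac12\tilde L\tilde R+\varepsilon^2\Phi[f(U_k)+a(k^2-1)U_k]=0,\qquad \int f(U_k)=a(1-k^2)k^mM_\varepsilon. \tag{4}$$

## 3. Bounds near the front

From now on $u$ is a front-like solution of (2). Fix
$$H=(2a+2)/b,\qquad \theta=\min\{H^{(1-m)/2},\,1/(8m)\},\qquad\lambda=\theta\varepsilon .$$
We estimate an exponential moment after spreading out the part of $u$ above height $H$. This operation is a one-dimensional partial balayage [5].

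**Lemma 3.** *There is a locally Lipschitz function $\mathcal E(t)\ge\int e^{\lambda x}u\,dx$ such that $\mathcal E'\le\varepsilon^2(C_0e^{\lambda r(t)}-\mathcal E)$.*

*Proof.* Let $G=Hx^2/2-\Phi$, let $G^{**}$ be its convex envelope in $x$, and put $\tilde\Phi=Hx^2/2-G^{**}\ge\Phi$. Since $u\le2a/b<H$ outside a compact set, the open set $O=\{\tilde\Phi>\Phi\}$ is bounded, locally uniformly in time.

Off $O$ we have $G''\ge0$, that is, $u\le H$. At the ends of a component $J$ of $O$, $\tilde\Phi-\Phi$ vanishes together with its derivative. Therefore
$$\int_J(u-H)\,l\,dx=0\quad\text{for every affine function }l. \tag{5}$$
Let $\tilde u=H$ on $O$ and $\tilde u=u$ elsewhere. Define
$$\mathcal E=\lambda^2\int e^{\lambda x}\tilde\Phi=\int e^{\lambda x}\tilde u\ \ge\int e^{\lambda x}u.$$

Let $\mathcal I$ be the operator that replaces a function by its chord on each component of $O$. The value $\tilde\Phi(x)$ is the maximum, over $x_1\le x\le x_2$, of the chord of $\Phi$ on $[x_1,x_2]$ evaluated at $x$, minus $\frac H2(x-x_1)(x_2-x)$. Hence $\tilde\Phi$ is locally Lipschitz in time, and $\tilde\Phi_t=\mathcal I\Phi_t$ almost everywhere.

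By (3) and the symmetry of the Dirichlet Green function of each component,
$$\varepsilon^{-2}\mathcal E'=\theta^2\int e^{\lambda x}\,\mathcal IP+\int(\mathcal Ie^{\lambda x})f(u).$$
On $O$ we have $\mathcal IP\le H^m$. By (5), Jensen's inequality and $f(H)<0$,
$$\int_J(\mathcal Ie^{\lambda x})f(u)\le f(H)\int_J\mathcal Ie^{\lambda x}\le f(H)\int_Je^{\lambda x}.$$
Since $\theta^2H^m+f(H)\le-H$, we obtain
$$\varepsilon^{-2}\mathcal E'+\mathcal E\le\int_{\mathbb R\setminus O}e^{\lambda x}\Big((a+2)u-\frac{\theta^2}2LR\Big).$$

Divide $(-\infty,r]$ into intervals $I_j$ of length $1/\varepsilon$, and put $\mu_j=\int_{I_j\setminus O}u$. Using the mass in $I_j\setminus O$ as a variable,
$$\int_{I_j\setminus O}LR\ge\frac1H\int_{I_j\setminus O}uLR\ge\frac1{eH}\int_0^{\mu_j}\sigma(\mu_j-\sigma)\,d\sigma=\frac{\mu_j^3}{6eH}.$$
So $I_j$ contributes at most $(C\mu_j-c\mu_j^3)\sup_{I_j}e^{\lambda x}\le C\sup_{I_j}e^{\lambda x}$. Summing the geometric series proves the lemma. ∎

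Call a time interval $I$ *controlled* if
$$r(t)\le0\qquad\text{and}\qquad\int e^{\lambda x}u\le2C_0$$
on $I$ and during the two preceding units of time. Put $E(t)=\int e^{\varepsilon x}u\,dx$.

**Lemma 4.** *On a controlled interval,*
$$L+R\le Ce^{\lambda|x|},\qquad u\le Ce^{2\lambda|x|},\qquad E\le2C_0,\qquad|E'|\le C\varepsilon.$$
*On $x\ge-4/\varepsilon$, the function $u$ is bounded and Hölder continuous, uniformly in $\varepsilon$.*

*Proof.* The first bound follows from $-\varepsilon|x-y|\le\lambda(y-x)$.

For the second we use point selection, as in [14]. Near $(x_0,t_0)$, the drift and the mass of unit intervals are at most $\Lambda=Ce^{\lambda|x_0|}\ge1$. Suppose $u(x_0,t_0)\ge C_*\Lambda^2$ with $C_*$ large. To a point where $u=K$, attach the backward cylinder of radius $K^{-1/2}$ and duration $K^{-m}$. If $u>2K$ somewhere in it, move to that point and repeat.

The displacements are summable and small, and $u$ is locally bounded, so the process stops. Rescale the last cylinder to unit size and divide $u$ by $K$. The resulting solution is at most $2$, its drift is at most $\Lambda K^{1/2-m}\le1$, and its growth rate is bounded. By (S1), $u\ge K/2$ on an interval of length $cK^{-1/2}$. Thus $cK^{1/2}\le\Lambda$, which is false for large $C_*$.

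The bound on $E'$ follows from $E'=\varepsilon^2\int e^{\varepsilon x}(P+f(u))$ and $4m\lambda\le\varepsilon/2$. The last assertion follows from (S1). ∎

On a controlled interval define
$$\Pi(t)=\int(\varepsilon x+3)_+u\,dx\le e^2E(t),\qquad F(t)=L(-2/\varepsilon,t)\le C .$$
By Hölder continuity there is a small constant $\Pi_0>0$ such that
$$\Pi(t)<\Pi_0\ \Longrightarrow\ u(\cdot,t)<\frac a{2b}\ \text{ on }[-2/\varepsilon,\infty). \tag{6}$$
Set $\mu=\Pi_0/(2e^2)$. A controlled interval is *regular* if $r\ge-1/\varepsilon$ and $E\ge\mu$ on it. On a regular interval,
$$\mathcal M(t):=e^{-\varepsilon r(t)}E(t)\in[\mu,\bar M],\qquad\bar M=2eC_0.$$

## 4. A front that does not retreat is a single aggregate

Fix $t_0$ in a regular interval, and write $r_0=r(t_0)$ and $\mathcal M=\mathcal M(t_0)$. Note that $L=e^{-\varepsilon x}E-\int_x^\infty e^{\varepsilon(y-x)}u\,dy$. For $t$ in the interval with $|t-t_0|\le\ell$ and $r(t)\le r_0+\ell$, and for $|x-r_0|\le\ell$, Lemma 4 therefore gives
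$$L=\mathcal M-s+O_\ell(\varepsilon),\qquad \Phi_t=(\Phi_{xx})^m-\tfrac12s\big(\mathcal M-s+O_\ell(\varepsilon)\big). \tag{7}$$
Put $D_0=1+2\max\{\ell_M:\mu/2\le M\le\bar M+1\}$.

**Lemma 5.** *Given $T\ge1$, the following hold for small $\varepsilon$ on every regular interval $[t_0,t_1]$ of length at most $T$.*

*(a) $r(t_1)\le r_0+D_0$.*

*(b) If $|y-r_0|\le T$ and $s(y,t)<\mu/2$ throughout the interval, then*
$$r(t_1)\le\max\{y,\ r_0-\mu(t_1-t_0)/8\}+D_0.$$

*Proof.* We compare $\Phi$ with $\bar\Phi=\Psi_M(x-z(t))$ on $x\ge y$.

For (a), take $M=\mathcal M+1/T$, $z=r_0+(t-t_0)/T$ and $y=r_0-\ell_M$. For (b), take $M=\mu/2$ and $z=\max\{y+\ell_M,\ r_0-\mu(t-t_0)/8\}$.

In both cases $s(y,t)<M$ and $z\ge y+\ell_M$. Thus $\Phi\le M(r_0-x)_+\le\bar\Phi$ initially, and $(\Phi-\bar\Phi)_x>0$ at $x=y$. At a positive interior maximum of $\Phi-\bar\Phi$, (7) gives
$$(\Phi-\bar\Phi)_t\le s\big(\tfrac12(M-\mathcal M)-z'+O_T(\varepsilon)\big)\le0 .$$
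Hence $\Phi\le\bar\Phi$, so $r\le z+\ell_M$. Since $r$ is continuous, this also keeps $r$ in the range where (7) applies. ∎

Let $D=2D_0+3$. Call a time $t$ *$\eta$-good* if there are $X_0$ and $k_0$ with $k_0^mM_\varepsilon\in[\mu,\bar M]$ such that
$$\sup_{x\ge-D-3}|u(X_0+x,t)-U_{k_0}(x)|+L(X_0-D+1,t)\le\eta,\qquad r(t)\le X_0+D-1 .$$
The profiles occurring here, and nearby ones, are supported in $[-D_0,D_0]$.

**Proposition 6.** *Given $\eta,K>0$, there is $T\ge1$ such that the following holds for small $\varepsilon$. If $[t-T,t+T]$ is regular and $r(t+T)\ge r(t-T)-K$, then $t$ is $\eta$-good.*

*Proof.* Constants in this proof may depend on $K$. Suppose there are counterexamples $u_j$ with $T_j=j$ and $\varepsilon_j\to0$. We may take $\varepsilon_j$ so small that Lemma 5 applies with $2T_j$. Translate so that $t=0$ and $r_j(0)=0$. Lemma 5(a) and the hypothesis give $|r_j|\le K':=K+2D_0$ on $[-T_j,T_j]$.

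Along a subsequence, $\mathcal M_j(0)\to M\in[\mu,\bar M]$ and $u_j\to u$ locally uniformly on $\mathbb R^2$. The limit is bounded, uniformly continuous, and zero for $x\ge K'$. By (7),
$$\Phi_t=u^m-\tfrac12s\sigma,\qquad\sigma:=M-s\ge0. \tag{8}$$
We show that $u$ is a translate of $Q_M$.

*Step 1: mass stays near the front.* Let $y=-K'-D_0-1$. By Lemma 5(b), every time interval of length $8(K'-y)/\mu$ contains a time with $s(y,t)\ge\mu/2$. Since $|\Phi_t|\le C$, for $y_1<y$ and all $t$ we get
$$(K'-y_1)\,s(y_1,t)\ge\Phi(y_1,t)\ge\tfrac\mu2(y-y_1)-C.$$
Fix $y_1$ so negative that $s(y_1,t)\ge\mu/4$ for all $t$.

*Step 2: the left tail is exponentially small.* Integrate (8) over $[y_1-\ell,y_1]$ and average over $t\in[-2\tau,-\tau]$. Since $\int u^mdx\le C$ and $\sigma$ is nondecreasing in $x$,
$$\frac{\mu\ell}8\cdot\frac1\tau\int_{-2\tau}^{-\tau}\sigma(y_1-\ell,t)\,dt\le C+\frac{C_\ell}\tau .$$
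So for each $\alpha\in(0,\mu/8)$ there are $\ell$ and times $t_i\to-\infty$ with $\sigma(y_1-\ell,t_i)\le\alpha$.

By (8), $\sigma_t=\big((\sigma_x)^m-\frac12\sigma(M-\sigma)\big)_x$. The convex chain rule shows that $\sigma_\alpha=(\sigma-\alpha)_+$ satisfies
$$\partial_t\sigma_\alpha\le\partial_x\big(u^{m-1}\partial_x\sigma_\alpha-\tfrac12\sigma_\alpha(s-\alpha)\big).$$
Let $Y=\int e^{-\kappa x}\sigma_\alpha\,dx$. The values $Y(t_i)$ are bounded in $i$. Gronwall's inequality with the weights $(e^{\kappa x}+e^{-\kappa(x+n)})^{-1}$, $n\to\infty$, shows that $Y$ stays finite. Using $\partial_x\sigma_\alpha\ge0$ and Step 1,
$$Y'\le\kappa(C\kappa-\mu/16)Y+C_\kappa .$$
Fix $\kappa$ small, let $t_i\to-\infty$, and then let $\alpha\to0$. We get $\int e^{-\kappa x}\sigma\le C$, and hence $\sigma\le Ce^{\kappa x}$, for all $t$.

*Step 3: rigidity.* Now $u$ has mass $M$ and uniformly bounded variance. As $x\to-\infty$, we have $\Phi+Mx\to\int yu\,dy$ and $\Phi_t\to0$, uniformly in time. So the center of mass is constant, and we translate it to $0$.

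The function $h=\Phi-\Psi_M$ is bounded and tends to $0$ as $|x|\to\infty$, uniformly in time. It solves
$$h_t=Ah_{xx}-Bh_x,\qquad A=\frac{u^m-Q_M^m}{u-Q_M}\ge Q_M^{m-1},\qquad B=\tfrac12(s-\Psi_M'-M).$$
The one-sided Chebyshev inequality gives $\sigma\ge c$ for $x\ge\ell_M/2$, and $s\ge c$ for $x\le-\ell_M/2$. So Lemma 1 applies on every large interval $[-\ell,\ell]$, with $d$ slightly less than $\ell_M$. The maximum principle gives, on that interval,
$$|h(\cdot,t)|\le\sup_{\{\pm\ell\}\times\mathbb R}|h|+C_\ell e^{-\gamma(t-t')}\qquad(t'<t).$$
Letting $t'\to-\infty$ and then $\ell\to\infty$ yields $h=0$.

Thus $u_j\to Q_M$ locally uniformly. By (7), $L_j(-D+1,0)\to0$. Lemma 5(b), with $y=\ell_M$ on a long fixed interval ending at time $0$, gives $r_j(0)\le\ell_M+D_0$ for large $j$. By Lemma 2, time $0$ is $\eta$-good for large $j$, a contradiction. ∎

## 5. The leading aggregate cannot advance

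**Proposition 7.** *There is $\eta>0$ such that, for small $\varepsilon$, every regular interval $[t_1,t_2]$ of $\eta$-good times satisfies*
$$r(t_2)-r(t_1)+c\int_{t_1}^{t_2}F\,dt\le2D+1. \tag{9}$$
*If $[t_1,\infty)$ is regular and consists of $\eta$-good times, then $u$ converges locally uniformly to a translate of $U$.*

*Proof.* All constants below are independent of small $\eta$ and $\varepsilon$.

**Step 1: position and mass.** For $y=-D-x\in[0,1]$ let $\rho(x)=c_p\,y^p(1-y)^p$, and let $\rho=0$ elsewhere, with $\int\rho=1$. The exponent $p\ge2$ is chosen in Step 2. Let $\psi''=\rho$ with $\psi=0$ on the far left, and put
$$\phi=\psi(\cdot+1)-\psi,\qquad\xi=\psi-\psi(0)\phi .$$
Both functions vanish for $x\le-D-2$. For $x\ge-D$, $\phi=1$ and $\xi=x$. Also $\phi'\ge0$ and $\psi'\le\phi\le1$.

Define $X(t)$ and $k(t)$ by
$$\int\xi(x)\,u(X+x,t)\,dx=0,\qquad\int\phi(x)\,u(X+x,t)\,dx=k^mM_\varepsilon. \tag{10}$$
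For $|X-X_0|\le1$, the first integral is $k_0^mM_\varepsilon(X_0-X)+O_{C^1}(\eta)$. It therefore has a unique zero there, and $|X-X_0|+|k-k_0|\le C\eta$. Admissible choices of $X_0$ at equal or nearby times are close to each other. So $X$ and $k$ are well defined and $C^1$, and $|r-X|\le D$.

We work in the frame centered at $X(t)$, in which $u_t=P_{xx}+X'u_x+\varepsilon^2f(u)$. Put
$$V=U_{k(t)},\qquad w=u-V,\qquad h=\Phi[w],\qquad g=h_x,$$
$$N=\int_{-D-1}^\infty|w|,\qquad\delta=\int\rho L,\qquad q=|k-1| .$$
The quantity $\delta$ measures the pull of the population behind the aggregate.

Goodness gives $N+\delta\le C\eta$. On $[-D-2,-D]$ it gives $u\le\eta$, $R\ge c$ and $W\ge c$. From the definitions and (10),
$$\sup_{[-D-2,-D-1]}L+\int_{-D-2}^{-D}(1-\psi')u+|g(-D-1)|+F\le C\delta. \tag{11}$$

**Step 2: equations for $X$ and $k$.** Hölder continuity gives $u\le CN^\alpha$ on $[-D-1,-D]$, for some $\alpha>0$. Choose $p$ so that $\alpha(m-1)(p+1)\ge2$. On this interval $1-\psi'\ge cy^{p+1}$, and Young's inequality gives $y^pu^{m-1}\le\eta_1y^{p+1}+C_{\eta_1}u^{(m-1)(p+1)}$. Hence
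$$\int\big(\rho+\rho(\cdot+1)\big)u^m\le C(\eta_1+\eta^{m-1})\delta+C_{\eta_1}N^3. \tag{12}$$

Differentiate the first condition in (10), and use $(LR)_x=2uW$ and the evenness of $V$:
$$X'\int\xi'u=\int\xi''u^m-\frac12\int\rho LR-\psi(0)\int\phi'uW+\varepsilon^2\int\xi\,\big(f(u)-f(V)\big).$$
Here $c\le\int\xi'u\le C$. The two middle terms on the right have a sum between $-C\delta$ and $-c\delta$. Fixing $\eta_1$ small in (12), we get
$$X'\le-c\delta+C(\varepsilon^2N+N^3),\qquad|X'|\le C(\delta+\varepsilon^2N+N^3). \tag{13}$$
Differentiating the second condition and using (4) gives
$$k'=\frac am\,\varepsilon^2k(1-k^2)+O(\delta+\varepsilon^2N+N^3). \tag{14}$$
In particular $|X'|+|k'|\le Cn$, where
$$n=\delta+\varepsilon q+\varepsilon N+N^3.$$

**Step 3: equations for the error.** Since $L_x=u-\varepsilon L$ and $R_x=-u+\varepsilon R$, (11) shows that on $[-D-2,D]$
$$L-\tilde L=g+O_{C^1}(n),\qquad R-\tilde R=-g+O_{C^1}(n).$$
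Let $A=m\int_0^1(V+\varsigma w)^{m-1}d\varsigma\ge V^{m-1}$ and $B=(W+\tilde W)/2$. Subtracting (4) from (3), and its second derivative from (2), gives on this interval
$$h_t=Ah_{xx}-Bh_x+O_{C^1}(n), \tag{15}$$
$$w_t=(Aw)_{xx}-\big((W-X')w\big)_x+Vw+V_xg+O_{L^1}(n). \tag{16}$$
We used $\|V_x\|_{L^1}+\|\partial_kU_k\|_{L^1}\le C$. Both $h$ and $w$ vanish near $x=D$ and to its right.

The drifts $B$ and $W-X'$ equal $-\int_0^xV+O(\eta+\varepsilon)$. So for a fixed $d>0$, the coefficient $A$ and either drift satisfy the hypotheses of Lemma 1.

**Step 4: three estimates.**

*(i) A maximum principle for $h$.* By (10), $\int\rho h=\int\rho(\cdot+1)h=0$. On $[-D-2,-D]$ the function $h$ is convex, and it has a zero in each open half of this interval. Hence
$$h(-D-1)\le0\le h(-D-2).$$
Take $\beta,\gamma$ from Lemma 1, and define $\Gamma$ by
$$\Gamma'=-\gamma\Gamma+Cn,\qquad\Gamma(t_1)=\max_{[-D-2,D]}|h(\cdot,t_1)|. \tag{17}$$
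Using (15), compare $h$ with $\Gamma\beta$ on $[-D-1,D]$ and with $-\Gamma\beta$ on $[-D-2,D]$. This gives $|h|\le C\Gamma$ on $[-D-1,D]$. There we also have $|g|\le N$, so integration by parts yields
$$\int_{-D-1}^\infty g^2\le C\Gamma N.$$

*(ii) An energy estimate for $g$.* Let $\mathcal D=\int\psi'Aw^2$. Differentiate (15) in $x$ and test with $\psi'g$. Since $|B|+|B_x|\le C$, and $A\le C\eta^{m-1}$ on the support of $\rho$,
$$\frac d{dt}\int\psi'g^2\le-2\mathcal D+C\eta^{m-1}N^2+C\Gamma N+CnN. \tag{18}$$

*(iii) A weighted $L^1$ estimate for $w$.* Let $\omega(x)=\psi'(x+1)\cosh\nu x$ and $N_1=\int\omega|w|\ge N$.

On $[-D-1,D]$, the weight $\omega$ increases with $|x|$. Integrate $g_x=w$ from $D$ if $x\ge0$, and from $-D-1$ if $x<0$. With (11), this gives $\omega|g|\le N_1+C_\nu\delta$ on that interval. Thus
$$\int\omega\,|Vw+V_xg|\le C_1N_1+C_\nu\delta,$$
where $C_1$ does not depend on $\nu$.

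Fix $\nu$ large. At points of $[-D-1,D]$ where $A\le\nu^{-2}$, we then have $|x|\ge d$ and
$$A\omega''+(W-X')\omega'\le(1-c\nu\tanh\nu d)\,\omega\le-(C_1+1)\omega .$$
For small $\eta$, the points where $A>\nu^{-2}$ lie in $[-D,D]$. The integral of $|w|$ over them is at most $C\mathcal D^{1/2}$. The interval $[-D-2,-D-1]$ contributes $O(\delta)$.

Kato's inequality for (16) therefore gives $N_1'\le-N_1+C\mathcal D^{1/2}+Cn$. Hence
$$(N_1^2)'\le-N_1^2+C\mathcal D+CnN_1. \tag{19}$$

**Step 5: a Lyapunov function.** Set
$$\mathcal L^2=N_1^2+K_1\int\psi'g^2+K_2\Gamma^2.$$
Choose $K_1$ so that (18) absorbs the term $C\mathcal D$ in (19). Then choose $K_2$ large enough to absorb $C\Gamma N$, and take $\eta$ small. Since $\int\psi'g^2\le CN^2$, (17)–(19) give $(\mathcal L^2)'\le-c\mathcal L^2+Cn\mathcal L$.

The terms $\varepsilon N+N^3\le(\varepsilon+C\eta^2)\mathcal L$ in $n$ can be absorbed. So
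$$\mathcal L'\le-c\mathcal L+C(\delta+\varepsilon q),\qquad\mathcal L(t_1)\le C\eta .$$
Put $\mathcal G=\varepsilon^2\mathcal L+\mathcal L^3$. By Young's inequality, (13) and (14),
$$\begin{aligned}
\mathcal G'&\le-c\mathcal G+C(\varepsilon^2+\eta^2)\delta+C\varepsilon^3q,\\
X'&\le-c\delta+C\mathcal G,\\
q'&\le-c\varepsilon^2q+C(\delta+\mathcal G).
\end{aligned}$$
Choose $K_3$ large, and then $\eta$ and $\varepsilon$ small. We obtain
$$\frac d{dt}\big(X+\varepsilon^{1/2}q+K_3\mathcal G\big)\le-c\big(\delta+\varepsilon^{5/2}q+\mathcal G\big). \tag{20}$$
At time $t_1$ we have $\varepsilon^{1/2}q+K_3\mathcal G\le1$. Since $F\le C\delta$ and $|r-X|\le D$, (9) follows.

Suppose now that the interval is unbounded. Then $X$ is bounded below, so (20) shows that $\delta$, $q$ and $\mathcal G$ are integrable. By (13), $X$ has a limit $X_\infty$. The derivatives of $q$ and $\mathcal G$ are bounded above by integrable functions, so $q\to0$ and $N\to0$.

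In the fixed frame, $L(X_\infty-D-2,t)\le C\delta(t)$ for large $t$. By Lemma 4, this function and $\delta$ are uniformly continuous in $t$, so both tend to $0$. With (11), we get $u\to U(\cdot-X_\infty)$ in $L^1_{\rm loc}$. By Lemma 4 and (S1), the convergence is locally uniform. ∎

## 6. Proof of Theorem A

Fix $\eta$ from Proposition 7. We first remove the assumption that all times are good.

**Lemma 8.** *For small $\varepsilon$, every regular interval $[t_1,t_2]$ satisfies*
$$r(t_2)-r(t_1)+c\int_{t_1}^{t_2}F\le C .$$
*If $[t_1,\infty)$ is regular, then $u$ converges locally uniformly to a translate of $U$.*

*Proof.* Take $T$ from Proposition 6 with $K=D_0+2D+3$. Start with $\tau_0=t_1$. If $[\tau_i+T,t_2-T]$ contains a time that is not good, choose such a time $t'$ less than $1$ above their infimum, and put $\tau_{i+1}=t'+T$.

The possibly empty interval $J=[\tau_i+T,t'-T]$ consists of good times. Lemma 5(a), (9) and Proposition 6 give
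$$r(\tau_{i+1})-r(\tau_i)+c\int_JF\le D_0+2D+1-K=-2 .$$
The rest of $[\tau_i,\tau_{i+1}]$ has length at most $3T$, and $F\le C$. After decreasing $c$,
$$r(\tau_{i+1})-r(\tau_i)+c\int_{\tau_i}^{\tau_{i+1}}F\le-1 .$$
The final segment contributes at most $C$, by Lemma 5(a) and (9). Summing proves the estimate.

On an unbounded regular interval, $r$ is bounded below, so there are only finitely many steps. All large times are then good, and Proposition 7 applies. ∎

Next we remove the lower bound on the mass.

**Lemma 9.** *There is a constant $\vartheta\in(0,\frac1{10}]$ with the following property for small $\varepsilon$. Let $I$ be a controlled interval starting at $t_1$, on which $r\ge-\vartheta/\varepsilon$. Then*
$$r(t)\le r(t_1)+\frac{\vartheta}{4\varepsilon}\qquad(t\in I).$$
*If $I$ is unbounded, then $u$ converges locally uniformly to a translate of $U$.*

*Proof.* Let $t_3$ be the first time in $I$ with $\Pi\ge\Pi_0$, or $\sup I$ if there is none.

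*Before $t_3$.* We may assume $t_3>t_1$. Solve $y'=-\frac12L(y,t)$ with $y(t_1)=-1/\varepsilon$. Take any finite $t_4\le t_3$ such that $y\ge-2/\varepsilon$ on $[t_1,t_4]$. By (3), (6) and $R\le s$,
$$\frac d{dt}\Phi(y(t),t)\ge\frac a2\varepsilon^2\,\Phi(y(t),t).$$
This quantity is positive at $t_1$ and at most $C/\varepsilon$. So the possible values of $t_4$ are bounded, and
$$\varepsilon^2\Phi(y(t),t)\le C\varepsilon\,e^{-a\varepsilon^2(t_4-t)/2}. \tag{21}$$

For $x\ge y$ we have $LR\ge e^{-2}L(y)\,s$. Pass temporarily to the variables $\varepsilon x$, $\varepsilon^2t$, $\varepsilon^2\Phi$, keeping the same letters. Then
$$\Phi_t\le(\Phi_{xx})^m-e^{-2}y'\Phi_x+a\Phi\qquad(x\ge y(t)).$$
Consider a time interval of length at most $1$, shifted to start at $0$, on which $\Phi(y(t),t)\le\Lambda\le1$. With $j=2+\frac1{m-1}$, the function
$$\Lambda^{1/2}e^{at}\Big(r(0)+\Lambda^{1/(2j)}+C\Lambda^{(m-1)/2}t+e^{-2}\big(y(t)-y(0)\big)-x\Big)_+^{j}$$
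is a supersolution, because $(j-2)m=j-1$. It dominates $\Phi$ initially and on $x=y(t)$. So over this interval, $r-e^{-2}y$ increases by at most $C\Lambda^\alpha$, for some $\alpha=\alpha(m)>0$.

By (21), we may take $\Lambda=C\varepsilon e^{-ai/2}$ on the $i$-th unit interval counted backward from $t_4$. Summing, and returning to the variables of (2),
$$r(t_4)\le r(t_1)+C\varepsilon^{\alpha-1}+e^{-2}\big(y(t_4)-y(t_1)\big).$$
If $y(t_4)=-2/\varepsilon$, this contradicts $r\ge-\vartheta/\varepsilon$, since $e^{-2}>\frac1{10}$. Therefore $y>-2/\varepsilon$ up to $t_3$. It follows that $t_3<\infty$, and that $r\le r(t_1)+C\varepsilon^{\alpha-1}$ on $[t_1,t_3]$.

*After $t_3$.* We have $\Pi=\varepsilon\Phi(-3/\varepsilon,\cdot)$. So (3) and (6) give $\Pi'\ge-C\varepsilon F$ whenever $\Pi<\Pi_0$.

As long as $\Pi\ge\Pi_0/2$, the interval starting at $t_3$ is regular. Lemma 8 then gives $c\int_{t_3}^tF\le C+\vartheta/\varepsilon$, and hence
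$$\Pi(t)\ge\Pi_0-C(\varepsilon+\vartheta).$$
Fix $\vartheta$ so small that the right side exceeds $\Pi_0/2$ for small $\varepsilon$. By continuity, all of $I\cap[t_3,\infty)$ is regular.

Lemma 8 now gives $r\le r(t_1)+C\varepsilon^{\alpha-1}+C$ on $I$, which implies the stated bound for small $\varepsilon$. It also gives the convergence. ∎

Every smallness condition on $\varepsilon$ so far depends only on $m,a,b$. These conditions define $\chi_0$, and we set $U^\chi(x)=U(x/\varepsilon)$. Let $u$ be front-like, and put $\Delta=\vartheta/\varepsilon$.

**The front is bounded above.** Choose $z$ with $z-\Delta>\max_{[0,2]}r$ and $\mathcal E(0)\le C_0e^{\lambda z}$. Suppose $r$ first reaches $z$ at time $t_2$. Let $t_1>2$ be the last earlier time at which $r=z-\Delta$.

By Lemma 3, $\mathcal E\le C_0e^{\lambda z}$ on $[0,t_2]$. After translating $z$ to $0$, the interval $[t_1,t_2]$ is controlled. Lemma 9 gives $\Delta\le\Delta/4$, a contradiction.

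**Convergence.** Suppose $r^*=\limsup_{t\to\infty}r(t)>-\infty$. Translate so that $r^*=-\Delta/2$. By Lemma 3, some interval $[t_0,\infty)$ is controlled.

By Lemma 9, after $t_0$ the front cannot climb from $-\Delta$ to $-5\Delta/8$. Since $r^*>-5\Delta/8$, we must have $r>-\Delta$ on $[t_0,\infty)$. Lemma 9 then gives convergence to a translate of $U$. This proves part 2.

If the initial datum has compact support, then by (S2) both $u(x,t)$ and $u(-x,t)$ are front-like. So the support is bounded on both sides, uniformly in time. This excludes $r\to-\infty$, and part 1 follows.

A wave as in part 3 is front-like. If $c>0$, its front is unbounded above. If $c=0$, it equals a translate of $U^\chi$, which contradicts $\phi(-\infty)=a/b$. Hence $c<0$. ∎

## 7. Proof of Theorem B

We return to the original variables, with $m=1$. The solution is classical, positive for $t>0$, and globally bounded for every $\chi$ [8]. It solves a linear equation with bounded coefficients. So it has Gaussian tails on bounded time intervals, and it is uniformly Hölder continuous for $t\ge1$.

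**Upper bound.** We have $2uv_x=(v^2-v_x^2)_x$ and $|v_x|\le v$. Therefore
$$\frac d{dt}\int e^{\pm\sqrt a\,x}u=\int e^{\pm\sqrt a\,x}\Big(2au-bu^2-\frac{a\chi}2(v^2-v_x^2)\Big)\le2a\int e^{\pm\sqrt a\,x}u .$$
So the mass in $\{|x|\ge2\sqrt a\,t+\ell\}$ is $O(e^{-\sqrt a\,\ell})$, uniformly in $t$. Hölder continuity gives the first assertion.

**Lower bound.** This is known in substance [6, 16]; we include a short proof. By compactness and the strong maximum principle, $v(x,t)$ is small whenever $u(x,t)$ is small, uniformly for $t\ge2$. Thus for each $\eta>0$ there is $\delta>0$ such that
$$u_t\ge u_{xx}-\eta|u_x|+(a-\eta)u\qquad\text{where }u\le\delta,\ t\ge2 .$$

Choose $a'$ and $p>1$ with $c^2/4<a'<a/p$. For $|c'|\le c$, put $\omega=\sqrt{a'-c'^2/4}$, and let $\phi(y)=e^{-c'y/2}\cos\omega y$ on $|y|\le\pi/(2\omega)$. With $\varrho=\phi'/\phi$, the function $\underline u=\delta'\phi(x-c't)^p$ satisfies, where it is positive,
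$$\underline u_t-\underline u_{xx}+\eta|\underline u_x|=\big(pa'-p(p-1)\varrho^2+\eta p|\varrho|\big)\underline u<(a-\eta)\underline u,$$
provided $\eta$ is small.

Choose $\delta'>0$, uniformly in $c'$, so that $\underline u\le\delta$ and $\underline u<u$ at $t=2$. A first contact between $\underline u$ and $u$ is then impossible. Hence $u(c't,t)\ge\delta'$ for all $t\ge2$ and $|c'|\le c$. ∎
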